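\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
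\title[Interpolation and critical sampling without total positivity]{Riesz Bases in Localized Frames:\\ Interpolation and Critical Sampling without Total Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Which kernels admit stable interpolation with exactly one node for each translate? Krishtal and Wu showed that totally positive kernels do, for all separated centers. We settle the question for every continuous complex kernel on the line with an integrable monotone majorant: suitable nodes exist if and only if the translates form a Riesz sequence. The nodes stay near the centers, all bounds are uniform, and the nodes can be taken from any prescribed separated sampling set. The underlying result is that a frame indexed by a subset of $\Z$ contains a Riesz basis whenever its Gram matrix has a summable monotone off-diagonal majorant. This is false for the majorant $1/(1+|n|)$, and it is false on $\Z^2$. As an application, every frame formed by finitely many orbits of a Ritt operator contains a weighted Riesz basis whose counting function differs from the eigenvalue count by a bounded amount.
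\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
By an \emph{envelope} we mean an even, bounded, integrable function $\omega:\R\to[0,\infty)$ that is nonincreasing on $[0,\infty)$. A \emph{kernel} is a continuous function $\varphi:\R\to\C$ with $|\varphi|\le\omega$ for some envelope. The bound $|\varphi(u)|\le C(1+|u|)^{-1-\varepsilon}$, for instance, is enough. Let $J$ be $\Z$, $\Nzero=\{0,1,\ldots\}$, or $\{0,\ldots,N-1\}$, and let the real \emph{centers} $(y_j)_{j\in J}$ be $h$-separated, that is, $y_{j+1}-y_j\ge h>0$. Their gaps may be unbounded. We interpolate by the functions
\[
 F_c(u)=\sum_{j\in J}c_j\varphi(u-y_j),\qquad c\in\ell^2(J).
\]
The problem is to find separated nodes $u_j$, each near its center $y_j$, for which the collocation matrix $M=(\varphi(u_i-y_j))_{i,j\in J}$ is boundedly invertible on $\ell^2(J)$.

Krishtal and Wu \cite[Theorem~3.1]{KW26} found such nodes for every nonzero continuous integrable totally positive $\varphi$, with constants determined by $\varphi$ and $h$. Their nodes are alternation points of a best uniform approximation, and their bound for $M^{-1}$ comes from its checkerboard sign pattern. Neither tool is available for a general kernel, even a nonnegative one. There is, however, a simple necessary condition. The translates must be \emph{stable}:
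\begin{equation}\label{eq:stable}
 \norm{F_c}_{L^2(\R)}^2\ge\alpha\norm c_2^2,\qquad c\in\ell^2(J),
\end{equation}
for some $\alpha>0$. We prove that this condition is also sufficient.

\subsection{Interpolation and selection of Riesz bases}
Theorem~\ref{thm:main} derives all the conclusions of the Krishtal--Wu theorem from \eqref{eq:stable}, with constants depending on $\varphi$, $h$, and $\alpha$. The off-diagonal decay of $M^{-1}$ is given by an envelope, and it is exponential when $\varphi$ decays exponentially. If $\widehat\varphi$ has no zero on a single closed interval of length $2\pi/h$, the conclusions hold uniformly for all $h$-separated centers (Corollary~\ref{cor:fourier}). Totally positive kernels are a special case.

We can also restrict the nodes in advance. By Theorem~\ref{thm:prescribed}, they can be chosen inside any separated sampling set, and they can be required to include any given interpolating subset of it. Thus every separated sampling set contains a complete interpolating sequence. The construction in \cite{KW26} does not give this even for totally positive kernels.

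Both results follow from a theorem about frames. Recall that $(f_i)$ is a \emph{frame} for a Hilbert space $\HH$ if $\sum_i|\ip x{f_i}|^2\asymp\norm x^2$ on $\HH$, a \emph{Riesz sequence} if $\norm{\sum_ic_if_i}^2\asymp\norm c_2^2$, and a \emph{Riesz basis} if it is both. Theorem~\ref{thm:frames} says that a frame satisfying
\begin{equation}\label{eq:localized}
 |\ip{f_i}{f_j}|\le\omega(p_i-p_j)
\end{equation}
contains a Riesz basis. Here $\omega$ is an envelope, and the real positions $p_i$ have a bounded number of terms in each unit interval.

The proof selects the basis block by block. In each block we draw a subset from a determinantal probability measure and show that an associated inverse matrix decays in the mean. We keep one outcome that is no worse than the mean and condition on it. A single weighted inequality for each block prevents the errors from accumulating.

\subsection{Consequences for operator orbits}
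For a bounded operator $A$, let $n_A(R)$ be the number of eigenvalues with $0<|\lambda|\le e^{-1/R}$, counted with algebraic multiplicity. If $A\ge0$ and a single orbit $(A^nf)_{n\ge0}$ is a frame, then every weighted sampled orbit that is a frame uses at least $n_A(R)-O(1)$ times in $[0,R]$ \cite[Theorem~3.5]{Wu26}. Krishtal and Wu attain this count with a Riesz basis \cite[Theorem~3.4]{KW26}.

Theorem~\ref{thm:orbits} allows finitely many generators and replaces positivity by the Ritt condition
\begin{equation}\label{eq:ritt}
 \kappa_A:=\sup_{n\ge0}\,(n+1)\norm{A^n(I-A)}<\infty.
\end{equation}
If $(A^nf_\ell)_{n\ge0,\,1\le\ell\le r}$ is a frame, then some of the vectors $\sqrt{n+1}\,A^nf_\ell$ form a Riesz basis, and $n_A(R)+O(1)$ of the selected vectors have $n\le R$. The operator need not be normal or diagonalizable. The constants depend only on $r$, $\kappa_A$, and the frame bounds. Corollary~\ref{cor:profiles} similarly removes total positivity from the construction of bases by functional calculus.

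\subsection{Relation to earlier work}
For lattice centers, complete interpolating sequences were characterized for the Gaussian by Baranov, Belov, and Gr\"ochenig \cite{BBG22}. A Kadets-type theorem for totally positive generators is proved in \cite{DGLST26}, and further constructions appear in \cite{PS24}. Hamm and Ledford \cite{HL18} treat centers that form a complete interpolating sequence for a Paley--Wiener space. Ulanovskii and Zlotnikov \cite{UZ24} study when translates along a separated set are stable. By Theorem~\ref{thm:main}, any criterion for stability is now a criterion for the existence of nodes.

For general frames, the selection theorems known to us stop short of a basis. Localized frames have subframes of nearly critical density \cite{BCL11} and large Riesz subsequences \cite{CP12}. Bownik and van Velthoven \cite{BvV26} obtain Riesz sequences of nearly critical density under much weaker localization, complementing their earlier result for frames. Some loss is unavoidable in that generality. There are frames with no Riesz subbasis \cite{CC98,Seip95}, and the disk has no Riesz basis of exponentials \cite{OC26,Wan26}. Theorem~\ref{thm:frames} shows that the loss disappears under \eqref{eq:localized} in dimension one. In finite dimensions it bounds, independently of the matrix size, the conditioning that can be achieved by selecting columns of a localized projection, a problem studied numerically in \cite{DLY16}.

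Unweighted sampling of finitely many orbits of nonnormal operators is treated in \cite{KMM26} under density conditions. For several orbits of a positive operator, Wu \cite{Wu26} determines the order of growth of the number of sampling times. Our count refers to individual vectors. We do not minimize the number of distinct times when $r>1$.

Several ingredients are borrowed. Determinantal measures and their conditioning are standard \cite{Lyons03}, as is their connection with triangular factorization \cite{Poulson20}. The test function in Lemma~\ref{lem:tilt} is used in the manner of McBryan and Spencer \cite{MS77}. The resulting energy is a nonlinear version of the variance used by Ghosh and Peres \cite{GP17} to prove number rigidity, and estimating a low moment of a random inverse is suggested by \cite{AM93}. From \cite{KW26} we take the use of Ingham's inequality and the idea of bounding displacement by counting dimensions. The geometric time grid in Theorem~\ref{thm:orbits} follows Wu's construction for positive operators \cite[Section~2]{Wu26}.

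Section~\ref{sec:tools} contains the matrix and probabilistic estimates, and Section~\ref{sec:selection} proves the selection theorem. Interpolation and operator orbits are treated in Section~\ref{sec:interpolation}. Section~\ref{sec:obstructions} shows that the selection theorem fails for slower decay and in dimension two.

\section{Envelopes, determinantal measures, and conditioning}\label{sec:tools}
Hilbert spaces are complex and separable. We write $\one_S$ for the indicator of $S$ and for the corresponding coordinate projection, $X_{BC}$ for the submatrix of $X$ with rows in $B$ and columns in $C$, and $t_+=\max\{t,0\}$.

\subsection{Matrices with an envelope}
Let $\omega$ be an envelope and $Y\subset\R$ an $h$-separated set. By monotonicity,
\begin{equation}\label{eq:sums}
 \sum_{y\in Y}\omega(u-y)\le C_{\omega,h}:=2\omega(0)+h^{-1}\norm\omega_{L^1},\qquad
 \sum_{y\in Y}\omega(u-y)\omega(v-y)\le2C_{\omega,h}\,\omega\Bigl(\frac{u-v}2\Bigr).
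\end{equation}
A matrix indexed by two separated subsets of $\R$ \emph{has envelope} $\omega$ if its $(u,v)$ entry has modulus at most $\omega(u-v)$. By \eqref{eq:sums} and the Schur test, such a matrix is bounded on $\ell^2$, and a product of two such matrices has an envelope. Moreover, the norm of a matrix with envelope $\min\{\omega,\varepsilon\}$ tends to zero with $\varepsilon$, at a rate depending only on $\omega$ and the two separations. We put
\[
 \Omega=\sum_{n\in\Z}\omega(n),\qquad
 \epsilon(L)=\sum_{n\ge1}L\,\omega(nL)\le2\int_{L/2}^\infty\omega(t)\,dt,
\]
so that $\epsilon(L)\to0$ as $L\to\infty$.

An envelope is \emph{regular} if it is positive and $(1+t)^2\omega(t)$ is nondecreasing for $t\ge0$. In that case, for $s,t\ge0$ and $k\ge1$,
\begin{equation}\label{eq:regular}
 \omega(kt)\ge k^{-2}\omega(t),\qquad
 |\log\omega(s)-\log\omega(t)|\le\frac{2|s-t|}{1+\min\{s,t\}}.
\end{equation}

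\begin{lemma}\label{lem:regular}
Every envelope is dominated by a regular envelope.
\end{lemma}
\begin{proof}
We may assume that $\omega(0)>0$. For $t\ge0$, set
\[
 \widetilde\omega(t)=(1+t)^{-2}\sup_{0\le s\le t}(1+s)^2\omega(s)
 =\sup_{s\ge0}\,\omega(s)\min\Bigl\{1,\frac{(1+s)^2}{(1+t)^2}\Bigr\}.
\]
The first formula shows that $\widetilde\omega\ge\omega$, that $\widetilde\omega>0$, and that $(1+t)^2\widetilde\omega(t)$ is nondecreasing. The second shows that $\widetilde\omega$ is nonincreasing. Since $(1+s)^2\omega(s)\le\omega(0)+2\int_0^s(1+r)\omega(r)\,dr$, Tonelli's theorem gives $\int_0^\infty\widetilde\omega\le\omega(0)+2\int_0^\infty\omega$.
\end{proof}

The next lemma is a uniform version of Sun's Wiener lemma for this class of matrices \cite{Sun11}. We include a proof because the dependence on the data matters below.

\begin{lemma}\label{lem:inverse}
Let $X$ be a matrix on $\ell^2(U)$, $U\subset\Z$, with envelope $\omega$, and let $\gamma>0$.
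\begin{enumerate}
\item If $X$ is invertible and $\norm{X^{-1}}\le1/\gamma$, then $X^{-1}$ has an envelope depending only on $\omega$ and $\gamma$.
\item If $X=X^*$, $t\in\R$, and $\dist(t,\sigma(X))\ge\gamma$, then the spectral projection $\one_{(t,\infty)}(X)$ has an envelope depending only on $\omega$ and $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $X^{-1}=(X^*X)^{-1}X^*$, it suffices to prove (i) when $\gamma I\le X\le\Omega I$. Put $E=I-X/\Omega$, $q=1-\gamma/(2\Omega)$, and $g(n)=q^{|n|}/(1-q)$. Then $\norm E\le2q-1$. Divide $\Z$ into consecutive blocks of length $L$ and write $E=E_0+E_1$, where $E_0$ is the block tridiagonal part. The $(j,k)$ block of $E_1$ has norm at most $\tau(j-k)$, where
\[
 \tau(n)=\Omega^{-1}L\,\omega\bigl(L\max\{|n|-1,1\}\bigr),\qquad \norm\tau_1\le5\epsilon(L)/\Omega.
\]
Fix $L$ so that $\norm\tau_1\norm g_1\le1/2$. Then $\norm{E_1}\le1-q$ and $\norm{E_0}\le q$. The $(j,k)$ block of $E_0^n$ vanishes for $n<|j-k|$, so that block of $W=(I-E_0)^{-1}$ has norm at most $g(j-k)$. Hence the blocks of $\Omega X^{-1}=\sum_{n\ge0}(WE_1)^nW$ are dominated by the summable sequence
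\[
 w=\sum_{n\ge0}(g*\tau)^{*n}*g.
\]
An even summable sequence that is nonincreasing on $\Nzero$ is a nonnegative combination of indicators of symmetric intervals. The convolution of two such indicators is again even and nonincreasing on $\Nzero$, so $w$ has these properties. Therefore $\Omega^{-1}w(\lfloor|t|/L\rfloor)$ is an envelope for $X^{-1}$.

In (ii) we may assume that $|t|\le\Omega$, since otherwise the projection is $0$ or $I$. Apply (i) to $zI-X$ and integrate the resolvent over the rectangle with vertices $t\pm i\gamma$ and $\Omega+\gamma\pm i\gamma$.
\end{proof}

\subsection{Determinantal measures}
Let $U$ be a finite set and $P$ an orthogonal projection of rank $d$ on $\ell^2(U)$. For $S\subset B\subset U$, define
\[
 H_B(S)=P_{BB}-\one_{B\setminus S},\qquad p_B(S)=(-1)^{|B\setminus S|}\det H_B(S).
\]
An empty determinant equals one. Write $P=VV^*$ with $V^*V=I_d$, and let $Z=\diag(z_u)$. Expanding by rows gives
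\begin{equation}\label{eq:generating}
 \sum_{S\subset U}p_U(S)\prod_{u\in S}z_u=\det(ZP+I-P)=\det(V^*ZV).
\end{equation}
By the Cauchy--Binet formula the coefficients on the right are nonnegative, and their sum is one. Thus $p_U$ is a probability distribution. For $c\in B$ and $S\subset B\setminus\{c\}$, we have
\begin{equation}\label{eq:toggle}
 H_B(S\cup\{c\})=H_B(S)+\one_{\{c\}},
\end{equation}
and hence $p_B(S)+p_B(S\cup\{c\})=p_{B\setminus\{c\}}(S)$. Each $p_B$ is therefore a marginal of $p_U$. The random Hermitian matrix
\[
 G=H_B(S)^{-1}
\]
is defined whenever $p_B(S)>0$. We write $\E$ for expectation with respect to $p_B$.

Conditioning on the outcome in $B$ corresponds to taking a Schur complement. Only the following algebraic fact is needed.

\begin{lemma}\label{lem:schur}
If $p_B(S)>0$ and $C=U\setminus B$, then $P'=P_{CC}-P_{CB}GP_{BC}$ is an orthogonal projection on $\ell^2(C)$.
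\end{lemma}
\begin{proof}
The matrix $P'$ is Hermitian. Put $X=P_{BB}$, $Y=P_{BC}$, and $H=H_B(S)$. The identity $P^2=P$ gives $YY^*=X-X^2$, $YP_{CC}=(I-X)Y$, and $P_{CC}^2-P_{CC}=-Y^*Y$. Consequently,
\[
 (P')^2-P'=Y^*G\bigl[-H^2-H(I-X)-(I-X)H+X-X^2+H\bigr]GY.
\]
The bracket equals $(X-H)-(X-H)^2$, which vanishes because $X-H=\one_{B\setminus S}$.
\end{proof}

\subsection{Decay of the random inverse}
The first estimate holds for every projection and involves no geometry.

\begin{lemma}\label{lem:tilt}
For $\phi:U\to\R$, let
\[
 \mathcal E(\phi)=\sum_{u,v\in U}|P_{uv}|^2\bigl(\cosh(\phi(u)-\phi(v))-1\bigr).
\]
Then, for every $B\subset U$ and $a,b\in B$,
\[
 \E|G_{ab}|\le4\exp\Bigl(\frac{\phi(b)-\phi(a)+\mathcal E(\phi)}2\Bigr).
\]
\end{lemma}
\begin{proof}
By Cramer's rule,
\[
 \E|G_{ab}|\le\Sigma_B:=\sum_{S\subset B}|(\adj H_B(S))_{ab}|.
\]
If $a=b$, then $\Sigma_B=\sum_{S\subset B}p_{B\setminus\{a\}}(S\setminus\{a\})=2$ and we are done. Suppose that $a\ne b$. For $c\in B\setminus\{a,b\}$ and $S\subset B\setminus\{c\}$, identity \eqref{eq:toggle} and linearity of a minor in row $c$ give
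\[
 |(\adj H_{B\setminus\{c\}}(S))_{ab}|=|(\adj H_B(S\cup\{c\}))_{ab}-(\adj H_B(S))_{ab}|.
\]
Thus $\Sigma_{B\setminus\{c\}}\le\Sigma_B$, and it is enough to bound $\Sigma_U$.

Fix $T\subset U\setminus\{a,b\}$. Let $p_{00},p_{10},p_{01},p_{11}$ be the values of $p_U$ at $T$, $T\cup\{a\}$, $T\cup\{b\}$, and $T\cup\{a,b\}$. The $(a,b)$ entry of the adjugate does not involve the diagonal entries at $a$ and $b$, so it has the same value $\mu_T$ for these four sets. Apply the Desnanot--Jacobi identity
\[
 (\adj H)_{ab}(\adj H)_{ba}=(\adj H)_{aa}(\adj H)_{bb}-\det H\,\det H_{U\setminus\{a,b\}}(T)
\]
to the Hermitian matrix $H=H_U(T\cup\{a,b\})$. The four determinants on the right are marginal probabilities multiplied by the same sign. We obtain
\[
 |\mu_T|^2=(p_{01}+p_{11})(p_{10}+p_{11})-p_{11}(p_{00}+p_{10}+p_{01}+p_{11})
 =p_{10}p_{01}-p_{00}p_{11}\le p_{10}p_{01}.
\]
With $\phi(T)=\sum_{u\in T}\phi(u)$, it follows that
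\[
 |\mu_T|\le e^{(\phi(b)-\phi(a))/2}\bigl(p_{10}e^{\phi(T)+\phi(a)}\bigr)^{1/2}\bigl(p_{01}e^{-\phi(T)-\phi(b)}\bigr)^{1/2}.
\]
Sum over $T$ and use the Cauchy--Schwarz inequality and \eqref{eq:generating}. Regarding $e^{\pm\phi}$ as diagonal matrices, we find
\[
 \Sigma_U\le4e^{(\phi(b)-\phi(a))/2}(\det W)^{1/2},\qquad W=(V^*e^\phi V)(V^*e^{-\phi}V).
\]
The matrix $W$ is a product of two positive definite matrices, so its eigenvalues are positive and $\log\det W\le\tr W-d$. Finally, $d=\sum_{u,v}|P_{uv}|^2$ and
\[
 \tr W=\tr(e^\phi Pe^{-\phi}P)=\sum_{u,v}|P_{uv}|^2\cosh(\phi(u)-\phi(v)).\qedhere
\]
\end{proof}

On the line, a suitable $\phi$ transfers the decay of $P$ to $\E|G|$ without loss. The weights in the next lemma will record the effect of earlier conditioning.

\begin{lemma}\label{lem:green}
For every regular envelope $\omega$ there is a constant $C_0$ with the following property. If $U\subset\Z$ is finite and
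\[
 |P_{uv}|\le\max\{w_u,w_v\}\,\omega(u-v),\qquad u,v\in U,
\]
for some positive numbers $w_u$, then, for every $B\subset U$ and $a,b\in B$,
\[
 \E|G_{ab}|\le C_0\,\omega(a-b)\exp\Bigl(C_0\sum_{u\in U}w_u^2\bigl(\omega(u-a)+\omega(u-b)\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Take $\phi(u)=\log\omega(u-a)-\log\omega(u-b)$. Then $e^{(\phi(b)-\phi(a))/2}=\omega(a-b)/\omega(0)$. Put
\[
 \rho(u)=\min\{|u-a|,|u-b|\},\qquad \theta(u)=\omega(\rho(u))\le\omega(u-a)+\omega(u-b).
\]
We claim that, with $t=|u-v|$,
\begin{equation}\label{eq:energy}
 \omega(t)^2\bigl(\cosh(\phi(u)-\phi(v))-1\bigr)\le36^2\,\theta(u)\bigl(\omega(t)+\theta(v)\bigr).
\end{equation}

Suppose first that $t\le\rho(u)/2$. Both $u$ and $v$ are then at distance at least $\rho(u)/2$ from $a$ and $b$. By \eqref{eq:regular}, $|\phi(u)-\phi(v)|\le8t/(1+\rho(u))\le4$. Since $\cosh x-1\le2x^2$ for $|x|\le4$, regularity gives
\[
 \cosh(\phi(u)-\phi(v))-1\le128\,\frac{(1+t)^2}{(1+\rho(u))^2}\le128\,\frac{\theta(u)}{\omega(t)}.
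\]

Suppose next that $t>\rho(u)/2$. Then $\rho(u),\rho(v)\le3t$, so $\theta(u),\theta(v)\ge\omega(t)/9$. For $c\in\{a,b\}$ we have $|v-c|\le2\max\{|u-c|,t\}$, and therefore
\[
 \frac{\omega(u-c)}{\omega(v-c)}\le4\max\Bigl\{1,\frac{\omega(u-c)}{\omega(t)}\Bigr\}\le36\,\frac{\theta(u)}{\omega(t)}.
\]
The same bound holds with $u$ and $v$ exchanged. Hence $e^{|\phi(u)-\phi(v)|}\le36^2\theta(u)\theta(v)/\omega(t)^2$. This proves \eqref{eq:energy} in both cases.

The sum over $v\in\Z$ of the right side of \eqref{eq:energy} is at most $3\cdot36^2\,\Omega\,\theta(u)$. The left side is symmetric in $u$ and $v$, so $\mathcal E(\phi)\le6\cdot36^2\,\Omega\sum_uw_u^2\theta(u)$. Now apply Lemma~\ref{lem:tilt}.
\end{proof}

\section{Selection of a Riesz basis}\label{sec:selection}
We first prove the selection theorem for projections and then pass to frames.

\subsection{Localized projections}
\begin{theorem}\label{thm:projection}
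For every envelope $\omega$ there is $\kappa>0$ with the following property. If $U\subset\Z$ and $P$ is an orthogonal projection on $\ell^2(U)$ with envelope $\omega$, then there is a set $S\subset U$ such that
\begin{equation}\label{eq:gap}
 \norm{(P-\one_{U\setminus S})x}\ge\kappa\norm x,\qquad x\in\ell^2(U).
\end{equation}
\end{theorem}
\begin{proof}
The proof has four steps. We fix the constants, select $S$ one block at a time for finite $U$, estimate the resulting triangular factorization, and pass to infinite $U$. By Lemma~\ref{lem:regular} we may assume that $\omega$ is regular. We may also translate $U$ or enlarge it, extending $P$ by zero and intersecting the selected set with $U$ afterwards.

\emph{Choice of constants.}
Choose positive numbers $\nu_0(j)$, $j\ge0$, with sum one and with $\omega(j)/\nu_0(j)\to0$. One may take $\nu_0(j)$ proportional to $\omega(j)(\sum_{i\ge j}\omega(i))^{-1/2}$. Then
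\[
 g(i)=\sup_{j\ge0}\frac{\omega(i+j+1)}{\nu_0(j)},\qquad i\ge0,
\]
is finite and nonincreasing, and it tends to zero. With $C_0$ from Lemma~\ref{lem:green}, set
\[
 \Phi_\infty=4C_0\Omega e^{8C_0\Omega},\qquad K=2\Phi_\infty+1,\qquad m(i)=2+4Kg(i),
\]
and, for $i\ge0$,
\[
 \Psi(i)=m(i)\exp\Bigl(C_0\sum_{n\ge0}m(n)^2\omega(n-i)\Bigr),\qquad
 \Phi(i)=C_0\Psi(i)\sum_{n\ge0}\omega(n-i)\Psi(n).
\]
These sequences are bounded. Since $m(i)\to2$, dominated convergence gives $\Psi(i)\to2e^{4C_0\Omega}$ and $\Phi(i)\to\Phi_\infty$. The induction will close because this limit does not involve $K$.

For a block length $L$, put $\nu(i)=\nu_0(L-1-i)+1/L$ for $0\le i<L$. Then $\sum_{i<L}\nu(i)\Phi(i)\to2\Phi_\infty$ as $L\to\infty$. We fix $L$, depending only on $\omega$, so that
\begin{equation}\label{eq:L}
 \sum_{i=0}^{L-1}\nu(i)\Phi(i)\le K,\qquad K\epsilon(L)\le\frac12.
\end{equation}
Let $B_k=\{kL,\ldots,(k+1)L-1\}$. For $b\in B_k$, abbreviate $m_b=m(b-kL)$ and $\nu_b=\nu(b-kL)$. Put $\tau_1=1/4$ and $\tau_n=\frac12KL\,\omega((n-1)L)$ for $n\ge2$. Then $\sum_{n\ge1}\tau_n\le1/2$, and
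\begin{equation}\label{eq:coupling}
 \omega(v-b)\le K^{-1}\tau_{k-l}\,m(v-kL)\,\nu_b\qquad(l<k,\ b\in B_l,\ v\ge kL).
\end{equation}
For $k-l=1$ this follows from the definition of $g$ and the bound $g\le m/(4K)$. For $k-l\ge2$ it follows from $v-b\ge(k-l-1)L$, $m\ge2$, and $\nu_b\ge1/L$.

\emph{Selection in successive blocks.}
Let $U=B_0\cup\cdots\cup B_{N-1}$ and $U_k=B_k\cup\cdots\cup B_{N-1}$. Starting from $P^0=P$, we construct orthogonal projections $P^k$ on $\ell^2(U_k)$ and sets $S_k\subset B_k$. Superscripts here are indices. We require that
\begin{equation}\label{eq:invariant}
 |P^k_{uv}|\le m(v-kL)\,\omega(u-v)\qquad(u,v\in U_k,\ v\le u),
\end{equation}
and that $H^k=P^k_{B_kB_k}-\one_{B_k\setminus S_k}$ have an inverse $G^k$ with
\begin{equation}\label{eq:good}
 \sum_{a,b\in B_k}m_a|G^k_{ab}|m_b\nu_b\le K.
\end{equation}
Inequality \eqref{eq:invariant} holds for $k=0$. Suppose that it holds for $P^k$, and draw $S_k$ from the distribution $p_{B_k}$ associated with $P^k$. Lemma~\ref{lem:green}, with $w_u=m(u-kL)$, gives
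\[
 m_a\,\E|G^k_{ab}|\,m_b\le C_0\,\omega(a-b)\Psi(a-kL)\Psi(b-kL).
\]
By \eqref{eq:L}, the expectation of the left side of \eqref{eq:good} is at most $K$. We fix an outcome of positive probability that satisfies \eqref{eq:good} and define
\[
 P^{k+1}=P^k_{U_{k+1}U_{k+1}}-P^k_{U_{k+1}B_k}G^kP^k_{B_kU_{k+1}}.
\]
This is an orthogonal projection by Lemma~\ref{lem:schur}.

To complete the induction, we deduce \eqref{eq:invariant} at a stage $k\ge1$ from the two inequalities at all earlier stages. For $u,v\in U_k$ with $v\le u$,
\[
 P^k_{uv}=P_{uv}-\sum_{l<k}\sum_{a,b\in B_l}P^l_{ua}G^l_{ab}P^l_{bv}.
\]
Since $a<v\le u$, we have $|P^l_{ua}|\le m_a\omega(u-a)\le m_a\omega(u-v)$. We also have $|P^l_{bv}|\le m_b\omega(v-b)$. Thus \eqref{eq:coupling} and \eqref{eq:good} yield
\[
 |P^k_{uv}|\le\omega(u-v)\Bigl(1+m(v-kL)\sum_{l<k}\tau_{k-l}\Bigr)\le m(v-kL)\,\omega(u-v),
\]
where the last step uses $m\ge2$.

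\emph{The triangular factorization.}
Put $S=\bigcup_kS_k$ and $H=P-\one_{U\setminus S}$. The matrix $P^k-\one_{U_k\setminus S}$ has leading block $H^k$, and the Schur complement of this block is $P^{k+1}-\one_{U_{k+1}\setminus S}$. Block Gaussian elimination therefore gives
\begin{equation}\label{eq:LDL}
 H=(I+T)\Bigl(\bigoplus_kH^k\Bigr)(I+T)^*,
\end{equation}
where $T$ is strictly block lower triangular and
\[
 T_{ub}=\sum_{a\in B_l}P^l_{ua}G^l_{ab}\qquad(b\in B_l,\ u\in U_{l+1}).
\]
For $x\in\ell^2(U)$, set $|x|_k=\max_{b\in B_k}|x_b|/m_b$ and $\norm x_*^2=\sum_k|x|_k^2$. Let $u\in B_k$ and $l<k$. We use \eqref{eq:invariant}, then \eqref{eq:coupling} for $\omega(u-a)$, and then \eqref{eq:good} together with $|G^l_{ab}|=|G^l_{ba}|$:
\[
 \Bigl|\sum_{b\in B_l}T_{ub}x_b\Bigr|
 \le|x|_l\sum_{a,b\in B_l}\omega(u-a)\,m_a|G^l_{ab}|m_b
 \le\tau_{k-l}\,m_u|x|_l.
\]
Hence $|Tx|_k\le\sum_{l<k}\tau_{k-l}|x|_l$, and Young's inequality gives $\norm{Tx}_*\le\frac12\norm x_*$. Since $2\norm x_*\le\norm x_2\le m(0)\sqrt L\,\norm x_*$, the Neumann series gives $\norm{(I+T)^{-1}}\le m(0)\sqrt L$ on $\ell^2(U)$. Also, \eqref{eq:good} implies $\norm{G^k}\le KL$. By \eqref{eq:LDL},
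\[
 \norm{H^{-1}}\le KL^2m(0)^2.
\]
This bound depends only on $\omega$, so the theorem holds for finite $U$.

\emph{Passage to infinite index sets.}
Let $U=\Z$, and let $P_n$ be the compression of $P$ to $J_n=\{-n,\ldots,n\}$. We first replace $P_n$ by a projection. We have $0\le P_n\le I$, and $j\omega(j)\le\Omega$ gives
\[
 \tr(P_n-P_n^2)=\sum_{u\in J_n,\,v\notin J_n}|P_{uv}|^2\le2\sum_{j\ge1}j\,\omega(j)^2\le\Omega^2.
\]
Thus at most $6\Omega^2$ eigenvalues of $P_n$ lie in $[1/4,3/4]$. Some point $t_n$ of this interval has distance at least $1/(24\Omega^2+4)$ from the spectrum. By Lemma~\ref{lem:inverse}, the projections $Q_n=\one_{(t_n,\infty)}(P_n)$ have a common envelope determined by $\omega$. The finite case supplies $\kappa=\kappa(\omega)>0$ and sets $S^{(n)}\subset J_n$ such that
\begin{equation}\label{eq:finite-gap}
 \norm{(Q_n-\one_{J_n\setminus S^{(n)}})x}\ge\kappa\norm x,\qquad x\in\ell^2(J_n).
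\end{equation}
Extend $P_n$ and $Q_n$ by zero. For $0\le\lambda\le1$ we have $|\one_{(t_n,\infty)}(\lambda)-\lambda|\le4\lambda(1-\lambda)$, and hence $\norm{(Q_n-P_n)x}\le4\norm{(P_n-P_n^2)x}$. Since $P_n\to P$ strongly and $P$ is a projection, it follows that $Q_n\to P$ strongly. Along a subsequence, the indicators of $S^{(n)}$ converge pointwise to the indicator of a set $S$. Taking limits in \eqref{eq:finite-gap} proves \eqref{eq:gap} for finitely supported $x$, and then for all $x$.
\end{proof}

\subsection{Localized frames}
\begin{theorem}\label{thm:frames}
Let $(f_i)_{i\in X}$ be a frame for $\HH$ with lower bound $\alpha$. Suppose that \eqref{eq:localized} holds for an envelope $\omega$ and real positions $p_i$ such that $\#\{i:n\le p_i<n+1\}\le q$ for all $n\in\Z$. Let $X_0\subset X$ be empty or index a Riesz sequence with lower bound $\alpha$. Then there is a set $S$ with $X_0\subset S\subset X$ such that $(f_i)_{i\in S}$ is a Riesz basis for $\HH$. Its bounds depend only on $\omega$, $q$, and $\alpha$.
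\end{theorem}
\begin{proof}
Choose $r_i\in\{0,\ldots,q-1\}$ so that $\iota(i)=q\lfloor p_i\rfloor+r_i$ is injective. Then $|\iota(i)-\iota(j)|\le q(|p_i-p_j|+2)$. After replacing $\omega(t)$ by $\omega((|t|/q-2)_+)$, we may assume that $X\subset\Z$ and $p_i=i$.

Suppose first that $X_0$ is empty. Let $\mathcal Ax=(\ip x{f_i})_i$ be the analysis operator. The Gram matrix $\Gamma=\mathcal A\mathcal A^*$ has spectrum in $\{0\}\cup[\alpha,\Omega]$. By Lemma~\ref{lem:inverse}, the projection $P=\one_{(\alpha/2,\infty)}(\Gamma)$ onto $\ran\mathcal A$ has an envelope determined by the data. Take $S$ and $\kappa$ from Theorem~\ref{thm:projection}. The operator $P-\one_{X\setminus S}$ acts as $\one_S$ on $\ran P$ and as $P$ on $\ell^2(S)$. Therefore, for $x\in\HH$ and $c\in\ell^2(S)$,
\[
 \norm{\one_S\mathcal Ax}\ge\kappa\norm{\mathcal Ax}\ge\kappa\sqrt\alpha\,\norm x,\qquad
 \norm{\mathcal A^*c}\ge\sqrt\alpha\,\norm{Pc}\ge\kappa\sqrt\alpha\,\norm c.
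\]
Thus $(f_i)_{i\in S}$ is both a frame and a Riesz sequence.

In general, let $\HH_0$ be the closed span of $(f_i)_{i\in X_0}$. For $i\in X_1=X\setminus X_0$, let $g_i$ be the orthogonal projection of $f_i$ onto $\HH_0^\perp$. These vectors form a frame for $\HH_0^\perp$ with lower bound $\alpha$. Their Gram matrix is
\[
 \Gamma_{X_1X_1}-\Gamma_{X_1X_0}\Gamma_{X_0X_0}^{-1}\Gamma_{X_0X_1},
\]
which has an envelope determined by the data, by Lemma~\ref{lem:inverse} and \eqref{eq:sums}. The first case gives a Riesz basis $(g_i)_{i\in S_1}$ for $\HH_0^\perp$. Put $S=X_0\cup S_1$. The synthesis operator of $(f_i)_{i\in S}$, from $\ell^2(X_0)\oplus\ell^2(S_1)$ to $\HH_0\oplus\HH_0^\perp$, is block triangular. Its norm is at most $\sqrt\Omega$, and both diagonal blocks have inverses bounded in terms of the data. So does the whole operator.
\end{proof}

\section{Interpolation and critical sampling of orbits}\label{sec:interpolation}
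We apply Theorem~\ref{thm:frames} first to point evaluations and then to operator orbits on a logarithmic time scale.

\subsection{Interpolation for stable translates}
Fix a kernel $\varphi$, an envelope $\omega\ge|\varphi|$, and $h$-separated centers $(y_j)_{j\in J}$. For a separated set $X\subset\R$, the matrix $M_X=(\varphi(x-y_j))_{x\in X,\,j\in J}$ is bounded and sends $c$ to $(F_c(x))_{x\in X}$. We call $X$ \emph{sampling with bound} $\beta>0$ if $M_X^*M_X\ge\beta I$, and \emph{interpolating with bound} $\beta$ if $M_XM_X^*\ge\beta I$. A set with both properties is \emph{complete interpolating}.

\begin{theorem}\label{thm:prescribed}
Let $X$ be a $\delta$-separated sampling set with bound $\beta$, and let $X_0\subset X$ be empty or interpolating with bound $\beta$. There are constants $R_0,a,b>0$ and an envelope $\omega_*$, depending only on $\varphi,h,\delta,\beta$, and nodes $(u_j)_{j\in J}$ with $X_0\subset\{u_j:j\in J\}\subset X$, for which the following hold.
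\begin{enumerate}
\item $|u_j-y_j|\le R_0$ and $u_{j+1}-u_j\ge\delta$ for all indices in $J$.
\item The matrix $M=(\varphi(u_i-y_j))_{i,j\in J}$ is invertible on $\ell^2(J)$, with $aI\le M^*M\le bI$ and $aI\le MM^*\le bI$.
\item $|M_{ij}|+|(M^{-1})_{ij}|\le\omega_*(i-j)$. If $\varphi$ decays exponentially, one can take $\omega_*(t)=Ce^{-\eta|t|}$ with $\eta>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Choice of the node set.}
The vectors $f_x=(\overline{\varphi(x-y_j)})_{j\in J}$, $x\in X$, form a frame for $\ell^2(J)$, and those with $x\in X_0$ form a Riesz sequence. By \eqref{eq:sums}, they satisfy \eqref{eq:localized} with positions $p_x=x$ and envelope $2C_{\omega,h}\,\omega(t/2)$. Theorem~\ref{thm:frames} gives $S$ between $X_0$ and $X$ such that $M_S:\ell^2(J)\to\ell^2(S)$ is invertible, with bounds determined by the data.

\emph{Matching nodes with centers.}
The entries of $M_S$ with $|x-y_j|>R_0$ form a matrix with envelope $\min\{\omega,\omega(R_0)\}$. We fix $R_0$, depending only on the data, so large that $M_S$ remains invertible when these entries are replaced by zero.

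Let $n_Y$ and $n_S$ be integer-valued right-continuous step functions with unit upward jumps at the centers and at the points of $S$, respectively. Normalize $n_Y$ by $n_Y(y_j)=j+1$. In the truncated matrix, the columns belonging to centers in $(s,t]$ are linearly independent and are supported in $(s-R_0,t+R_0]$. The same is true of the rows. Hence, for $s\le t$,
\begin{align}
 n_Y(t)-n_Y(s)&\le n_S(t+R_0)-n_S(s-R_0),\label{eq:hall1}\\
 n_S(t)-n_S(s)&\le n_Y(t+R_0)-n_Y(s-R_0).\label{eq:hall2}
\end{align}
It follows that
\[
 n_S(s-R_0)-n_Y(s)\le n_S(t+R_0)-n_Y(t)\qquad\text{for all }s,t\in\R.
\]
Indeed, this is \eqref{eq:hall1} when $s\le t$. It follows from monotonicity when $t<s\le t+2R_0$, and from \eqref{eq:hall2} for the interval $(t+R_0,s-R_0]$ when $s>t+2R_0$. Some integer therefore lies between the supremum of the left side and the infimum of the right side. After subtracting it from $n_S$, we have
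\[
 n_S(t-R_0)\le n_Y(t)\le n_S(t+R_0),\qquad t\in\R.
\]
In particular, the two functions have the same range. We can thus enumerate $S$ increasingly as $(u_j)_{j\in J}$ with $n_S(u_j)=j+1$. The last display gives $u_j\le y_j+R_0$ and $y_j\le u_j+R_0$. This proves (i) and (ii).

\emph{Decay.}
By (i), $|M_{ij}|\le\omega((h|i-j|-R_0)_+)$, and Lemma~\ref{lem:inverse} gives an envelope for $M^{-1}$. If $\varphi$ decays exponentially, we use the usual conjugation argument, as in \cite[Lemma~2.3]{KW26}. Fix $j\in J$ and $n\ge1$, and let $W=\diag(e^{\eta\min\{|i-j|,n\}})_{i\in J}$. For small $\eta$, the Schur test gives $\norm{WMW^{-1}-M}\le C\eta$ with $C$ independent of $j$ and $n$. If $C\eta\le\sqrt a/2$, then $\norm{WM^{-1}W^{-1}}\le2/\sqrt a$. Reading off column $j$ and letting $n\to\infty$ gives $|(M^{-1})_{ij}|\le2a^{-1/2}e^{-\eta|i-j|}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\varphi$ be a kernel and let the centers be $h$-separated. The following are equivalent.
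\begin{enumerate}[label=\textup{(\alph*)}]
\item The translates satisfy \eqref{eq:stable} for some $\alpha>0$.
\item There are nodes with properties \textup{(i)--(iii)} of Theorem~\ref{thm:prescribed}.
\item There is a separated sampling set.
\end{enumerate}
Under \textup{(a)}, the constants $R_0,\delta,a,b$ and the envelope $\omega_*$ can be chosen to depend only on $\varphi$, $h$, and $\alpha$, with all nodes in $\delta\Z$. Moreover, under \textup{(a)} every separated interpolating set is contained in a complete interpolating set.
\end{theorem}
\begin{proof}
The kernel is continuous and vanishes at infinity, so its modulus of continuity $\varepsilon_\rho$ tends to zero with $\rho$. For $|z|\le\rho\le1$,
\begin{equation}\label{eq:osc}
 |\varphi(u+z)-\varphi(u)|\le o_\rho(u):=\min\{\varepsilon_\rho,\,2\omega((|u|-1)_+)\}.
\end{equation}
The function $o_\rho$ is an envelope, and $o_\rho(0)+\norm{o_\rho}_{L^1}\to0$ as $\rho\to0$.

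Assume (a). Let $X$ be a separated set that meets every closed interval of length $\rho$, and let $x(u)$ be its largest point not exceeding $u$. By \eqref{eq:osc}, the Cauchy--Schwarz inequality, and \eqref{eq:sums},
\[
 \int_\R|F_c(u)-F_c(x(u))|^2\,du\le C_{o_\rho,h}\norm{o_\rho}_{L^1}\norm c_2^2.
\]
Fix $\rho=\rho(\varphi,h,\alpha)$ so that the constant on the right is at most $\alpha/4$. Then
\[
 \rho\sum_{x\in X}|F_c(x)|^2\ge\int_\R|F_c(x(u))|^2\,du\ge\frac\alpha4\norm c_2^2,
\]
so $X$ is sampling with bound $\alpha/(4\rho)$. Theorem~\ref{thm:prescribed}, with $X=\rho\Z$, gives (b) and the stated dependence of the constants. For a separated interpolating set $X_0$, we instead use
\[
 X=X_0\cup\{x\in(\rho/3)\Z:\dist(x,X_0)\ge\rho/3\}.
\]
This set is separated and meets every closed interval of length $\rho$, which proves the last assertion.

Clearly (b) implies (c). Assume (c), and let $X$ be a $\delta$-separated sampling set with bound $\beta$. By \eqref{eq:osc}, there is $\rho\in(0,\delta)$ such that $\norm{M_{X+z}-M_X}\le\sqrt\beta/2$ for $0\le z\le\rho$. Hence
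\[
 \norm{F_c}_{L^2}^2\ge\int_0^\rho\sum_{x\in X}|F_c(x+z)|^2\,dz\ge\frac{\rho\beta}4\norm c_2^2.\qedhere
\]
\end{proof}

By (iii), the matrix $M$ is also invertible on every $\ell^p(J)$, $1\le p\le\infty$, with uniform bounds. We next give a criterion that does not refer to the centers. Our convention is $\widehat\varphi(\xi)=\int_\R\varphi(u)e^{-iu\xi}\,du$.

\begin{corollary}\label{cor:fourier}
Let $\varphi$ be a kernel whose Fourier transform has no zero on some closed interval of length $2\pi/h$. Then every $h$-separated sequence of centers admits nodes with properties \textup{(i)--(iii)} of Theorem~\ref{thm:prescribed}. The constants and the envelope depend only on $\varphi$ and $h$.
\end{corollary}
\begin{proof}
By continuity, $|\widehat\varphi|\ge\mu>0$ on an interval $E$ of length greater than $2\pi/h$. Ingham's inequality \cite{Ingham36} states that $\int_E|\sum_jc_je^{-iy_j\xi}|^2\,d\xi\ge C\norm c_2^2$ for finitely supported $c$, with $C>0$ depending only on $h$ and $|E|$. Plancherel's theorem gives \eqref{eq:stable} with $\alpha=C\mu^2/(2\pi)$.
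\end{proof}

A nonzero continuous integrable totally positive function decays exponentially, and its Fourier transform has no real zeros \cite{Schoenberg51}. Thus the corollary contains \cite[Theorem~3.1]{KW26}. It also applies, for every $h$, to sign-changing kernels such as the Hermite functions. An open interval of length $2\pi/h$ would not suffice. If $\widehat\varphi$ is smooth, positive on $(-\pi/h,\pi/h)$, and zero elsewhere, then the translates along $h\Z$ are not stable.

\begin{example}
Even for lattice centers, the nodes may have to be distributed unevenly. Let $\chi$ be a nonzero smooth real function supported in $[0,1]$, and put $\varphi(u)=\chi(u)+e^{2\pi iu}\chi(u-1)$ and $y_j=j\in\Z$. Then
\[
 F_c(n+x)=\chi(x)(c_n+e^{2\pi ix}c_{n-1}),\qquad n\in\Z,\quad0\le x<1.
\]
Stability holds with $\alpha=2\int\chi(x)^2dx-2|\int\chi(x)^2e^{2\pi ix}dx|>0$, so Theorem~\ref{thm:main} applies. However, if one node is placed in each interval $[n,n+1)$, then some sequence with $|c_n|=1$ for all $n$ makes every sample vanish. Its finite sections show that $M$ is not bounded below. In particular, no translate of $\Z$ is a sampling set.
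\end{example}

\subsection{Critical sampling of finitely many orbits}
Condition \eqref{eq:ritt} holds for every positive contraction and, more generally, for every normal operator with $|1-\lambda|\le C(1-|\lambda|)$ on its spectrum. It is also preserved by similarity. The proof below uses no eigenbasis.

\begin{theorem}\label{thm:orbits}
Let $A$ be a bounded operator on $\HH$ satisfying \eqref{eq:ritt}, and suppose that $(A^nf_\ell)_{n\ge0,\,1\le\ell\le r}$ is a frame for $\HH$. Then there is a set $\Lambda\subset\Nzero\times\{1,\ldots,r\}$ such that $(\sqrt{n+1}\,A^nf_\ell)_{(n,\ell)\in\Lambda}$ is a Riesz basis for $\HH$ and
\[
 \bigl|\#\{(n,\ell)\in\Lambda:n\le R\}-n_A(R)\bigr|\le C,\qquad R\ge1.
\]
The Riesz bounds and $C$ depend only on $r$, $\kappa_A$, and the frame bounds.
\end{theorem}
\begin{proof}
Constants in this proof depend only on the stated data. If $\mathcal S$ is the frame operator, we replace $A$ by $\mathcal S^{-1/2}A\mathcal S^{1/2}$ and $f_\ell$ by $\mathcal S^{-1/2}f_\ell$. This preserves $n_A$ and changes $\kappa_A$ by a controlled factor. Let $F:\C^r\to\HH$ send the $\ell$th coordinate vector to $f_\ell$. We now have
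\begin{equation}\label{eq:parseval}
 \sum_{k\ge0}\norm{F^*A^{*k}x}^2=\norm x^2,\qquad x\in\HH.
\end{equation}

\emph{Localization in logarithmic time.}
Applying \eqref{eq:parseval} to $A^{*n}x$ shows that $\norm A\le1$ and $A^{*n}\to0$ strongly. In particular, $I-A$ has dense range, and \eqref{eq:ritt} then gives $A^n\to0$ strongly. With $D=(I-A^*A)^{1/2}$, telescoping yields
\begin{equation}\label{eq:defect}
 \ip xy=\sum_{k\ge0}\ip{DA^kx}{DA^ky},\qquad x,y\in\HH.
\end{equation}
For $d_k=DA^kx$, the Cauchy--Schwarz inequality and \eqref{eq:defect} give
\[
 \norm{d_n}^2\le\sum_{k\ge n}(\norm{d_k}+\norm{d_{k+1}})\norm{d_k-d_{k+1}}
 \le2\norm x\,\norm{A^n(I-A)x}\le\frac{2\kappa_A}{n+1}\norm x^2.
\]
The same argument applies to $F^*A^{*k}x$, using \eqref{eq:parseval}. Thus $\norm{DA^n}$ and $\norm{A^nF}$ are at most $C(n+1)^{-1/2}$. Splitting $A^n$ into two or three nearly equal powers, we obtain
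\begin{equation}\label{eq:powers}
 \norm{DA^nF}\le\frac C{n+1},\quad
 \norm{A^n(I-A)F}\le\frac C{(n+1)^{3/2}},\quad
 \norm{DA^n(I-A)F}\le\frac C{(n+1)^2}.
\end{equation}
Put $v_{n,\ell}=\sqrt{n+1}\,A^nf_\ell$ and $w_{n,\ell}=(n+1)A^n(I-A)f_\ell$. For $n\le m$, \eqref{eq:defect} and \eqref{eq:powers} imply
\begin{align}
 |\ip{v_{n,\ell}}{v_{m,\ell'}}|&\le C\sum_{k\ge0}\frac{\sqrt{(n+1)(m+1)}}{(n+k+1)(m+k+1)}\le C\Bigl(\frac{n+1}{m+1}\Bigr)^{1/4},\label{eq:v-gram}\\
 |\ip{w_{n,\ell}}{w_{m,\ell'}}|&\le C\sum_{k\ge0}\frac{(n+1)(m+1)}{(n+k+1)^2(m+k+1)^2}\le\frac C{n+m+1}.\label{eq:w-gram}
\end{align}
In the first line we used $m+k+1\ge(m+1)^{3/4}(n+k+1)^{1/4}$.

\emph{Selection from a geometric grid.}
By \eqref{eq:w-gram} and Hilbert's inequality, the Gram matrix of $(w_{n,\ell})$ is bounded. For $a_n=F^*A^{*n}x$, this means that
\[
 \sum_{n\ge0}(n+1)^2\norm{a_{n+1}-a_n}^2\le C_1\norm x^2.
\]
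Fix $\varepsilon\in(0,1]$ with $4\varepsilon^2C_1\le1$. Define $n_0=0$ and $n_{k+1}=n_k+1+\lfloor\varepsilon(n_k+1)\rfloor$, and let $E_k=\{n_k,\ldots,n_{k+1}-1\}$. Since $|E_k|-1\le\varepsilon(n_k+1)$,
\[
 \sum_{n\in E_k}\norm{a_n-a_{n_k}}^2\le(|E_k|-1)^2\sum_{n\in E_k}\norm{a_{n+1}-a_n}^2
 \le\varepsilon^2\sum_{n\in E_k}(n+1)^2\norm{a_{n+1}-a_n}^2.
\]
Together with \eqref{eq:parseval} and $|E_k|\le2(n_k+1)$, this gives
\[
 \norm x^2\le4\sum_k(n_k+1)\norm{a_{n_k}}^2+\tfrac12\norm x^2.
\]
The family $(v_{n_k,\ell})_{k,\ell}$ therefore has lower frame bound $1/8$. Since $n_{k+1}+1\ge(1+\varepsilon)(n_k+1)$, the numbers $\log(n_k+1)$ are separated. With these as positions, \eqref{eq:v-gram} is \eqref{eq:localized} for the envelope $Ce^{-|t|/4}$, and it also gives the upper frame bound. Theorem~\ref{thm:frames} selects a Riesz basis $(v_{n,\ell})_{(n,\ell)\in\Lambda}$ whose times belong to the grid.

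\emph{The count.}
Let $R\ge1$ be an integer and $N(R)=\#\{(n,\ell)\in\Lambda:n\le R\}$. The preceding bounds give
\[
 \norm{A^Rv_{n,\ell}}\le C\Bigl(\frac{n+1}{R+1}\Bigr)^{1/2},\qquad
 \norm{(I-A^R)v_{n,\ell}}\le R\norm{(I-A)v_{n,\ell}}\le\frac{CR}{n+1}.
\]
Since the grid grows geometrically,
\begin{equation}\label{eq:early-late}
 \sum_{(n,\ell)\in\Lambda,\ n\le R}\norm{A^Rv_{n,\ell}}+\sum_{(n,\ell)\in\Lambda,\ n>R}\norm{(I-A^R)v_{n,\ell}}\le C.
\end{equation}
The vectors $\widetilde v_{n,\ell}$ of the dual basis have norm at most $C$. Any bounded operator $W$ has the expansion $W=\sum_\Lambda\ip{\cdot}{\widetilde v_{n,\ell}}Wv_{n,\ell}$. Its trace norm thus satisfies $\norm W_1\le C\sum_\Lambda\norm{Wv_{n,\ell}}$, and $\tr W=\sum_\Lambda\ip{Wv_{n,\ell}}{\widetilde v_{n,\ell}}$ whenever this bound is finite. By \eqref{eq:early-late}, the operator $I-A^R$ is of trace class and
\begin{equation}\label{eq:traces}
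 |\tr(I-A^R)-N(R)|\le C,\qquad \norm{A^R(I-A^R)}_1\le C.
\end{equation}

In particular, $I-A$ is compact. Let $(\lambda_j)$ list the eigenvalues of $A$ with algebraic multiplicity. None equals one, since $A^n\to0$ strongly. For a polynomial $p$ with $p(1)=0$, the nonzero eigenvalues of $p(A)$, with multiplicity, are the nonzero numbers $p(\lambda_j)$. For an operator of trace class, the eigenvalues sum to the trace (Lidskii's theorem), and their moduli sum to at most the trace norm (Weyl's inequality); see \cite{Simon05}. With $z_j=\lambda_j^R$, \eqref{eq:traces} therefore gives
\[
 \Bigl|\sum_j(1-z_j)-N(R)\Bigr|\le C,\qquad\sum_j|z_j|\,|1-z_j|\le C.
\]
For every $z\in\C$ we have $|1-z-\one_{\{|z|\le1/e\}}|\le e|z|\,|1-z|$. Consequently,
\[
 \bigl|\#\{j:|\lambda_j|\le e^{-1/R}\}-N(R)\bigr|\le C.
\]
The case $R=1$ bounds the multiplicity of the eigenvalue zero by $2r+C$, so that eigenvalue may be omitted from the count. Monotonicity and $N(R+1)-N(R)\le r$ extend the estimate to real $R\ge1$.
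\end{proof}

A positive operator with a frame orbit is a contraction. Hence the case $A\ge0$, $r=1$ gives the integer Riesz bases with critical count of \cite[Theorem~3.4]{KW26}, now with uniform constants. Hypothesis \eqref{eq:ritt} cannot be omitted. In \cite[Proposition~4.1]{KW26} there is a normal operator with a frame orbit for which every weighted sampled frame has a counting function of larger order than $n_A$.

\subsection{Bases from functional calculus}
The next result extends the existence statement of \cite[Theorem~3.8]{KW26} to complex profiles, using the change of variables from that paper.

\begin{corollary}\label{cor:profiles}
Let $A\ge0$ act on an infinite-dimensional space, and let $(A^nf)_{n\ge0}$ be a frame. Let $\psi:[0,\infty)\to\C$ be continuous. Suppose that $\varphi(u)=e^{u/2}\psi(e^u)$ is a kernel and that $\widehat\varphi$ has arbitrarily long intervals without zeros. Then there are $t_k>0$ such that $(\sqrt{t_k}\,\psi(t_k(I-A))f)_{k\ge0}$ is a Riesz basis and $\#\{k:t_k\le R\}=n_A(R)+O(1)$.
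\end{corollary}
\begin{proof}
By \cite[Section~3.3]{KW26}, there is an orthonormal basis with $(I-A)e_j=e^{-y_j}e_j$ and $f=\sum_jd_je^{-y_j/2}e_j$. Here $(y_j)_{j\ge0}$ is increasing and separated, $|d_j|\asymp1$, and $\#\{j:y_j\le\log R\}=n_A(R)+O(1)$. Take nodes $u_k$ from Corollary~\ref{cor:fourier} and put $t_k=e^{u_k}$. Then
\[
 \sqrt{t_k}\,\psi(t_k(I-A))f=\sum_jd_j\varphi(u_k-y_j)e_j,
\]
so the synthesis matrix is $\diag(d_j)M^{\mathsf T}$, which is invertible. The count follows from $|u_k-y_k|\le R_0$ and the separation of the centers.
\end{proof}

\section{Localized frames with no Riesz subbasis}\label{sec:obstructions}
Theorem~\ref{thm:frames} covers the majorant $(1+|t|)^{-s}$ on the line for every $s>1$. Two classical constructions show that neither the exponent nor the dimension can be improved. The first is a variant of the example of Casazza and Christensen \cite{CC98}.

\begin{proposition}
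There are frames that contain no Riesz basis and satisfy either of the following conditions.
\begin{enumerate}
\item The index set is $\Nzero$, and $|\ip{f_u}{f_v}|\le(1+|u-v|)^{-1}$.
\item The index set is a lattice in $\R^2$, and $|\ip{f_u}{f_v}|\le e^{-\pi|u-v|^2/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), divide $\Nzero$ into consecutive intervals of lengths $2,3,\ldots$, and let $P$ subtract from a sequence its mean on each interval. The vectors $f_u=Pe_u$ form a Parseval frame for $\ran P$, and their Gram matrix $P$ satisfies the stated bound. Different intervals give orthogonal vectors. The $n$ vectors belonging to an interval of length $n$ sum to zero and span a space of dimension $n-1$. A Riesz subbasis would have to omit exactly one of them. The remaining $n-1$ vectors then have a sum of norm at most one, which contradicts the lower Riesz bound for large $n$.

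For (ii), let $f_{(x,\xi)}(t)=2^{1/4}e^{2\pi i\xi t}e^{-\pi(t-x)^2}$, so that $|\ip{f_u}{f_v}|=e^{-\pi|u-v|^2/2}$. For a separated set $\Lambda\subset\R^2$, the family $(f_u)_{u\in\Lambda}$ is a frame for $L^2(\R)$ exactly when the lower Beurling density of $\Lambda$ exceeds one. It is a Riesz sequence exactly when the upper Beurling density is less than one \cite{Lyubarskii92,Seip92,SW92}. Thus $\frac12\Z^2$ gives a frame, and no subset gives a Riesz basis.
\end{proof}

These examples concern general frames. They leave open whether Theorem~\ref{thm:main} holds for translates of a single kernel in several variables or with slower decay. We also do not know whether monotonicity of the envelope can be dropped from Theorem~\ref{thm:frames}.

\begin{thebibliography}{99}\small
\bibitem{AM93} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. 157 (1993), 245--278.
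\bibitem{BCL11} R. Balan, P. Casazza, and Z. Landau, \emph{Redundancy for localized frames}, Israel J. Math. 185 (2011), 445--476.
\bibitem{BBG22} A. Baranov, Yu. Belov, and K. Gr\"ochenig, \emph{Complete interpolating sequences for the Gaussian shift-invariant space}, arXiv:2112.01248.
\bibitem{BvV26} M. Bownik and J. T. van Velthoven, \emph{Riesz sequences near the critical density}, arXiv:2609.21589.
\bibitem{CC98} P. G. Casazza and O. Christensen, \emph{Frames containing a Riesz basis and preservation of this property under perturbations}, SIAM J. Math. Anal. 29 (1998), 266--278.
\bibitem{CP12} P. G. Casazza and G. E. Pfander, \emph{Infinite dimensional restricted invertibility}, arXiv:0905.0656.
\bibitem{DLY16} A. Damle, L. Lin, and L. Ying, \emph{Computing localized representations of the Kohn--Sham subspace via randomization and refinement}, arXiv:1604.06830.
\bibitem{DGLST26} J. de Dios Pont, K. Gr\"ochenig, L. Liehr, I. Shafkulovska, and M. A. Taylor, \emph{Gabor frames of totally positive functions: a complete characterization}, arXiv:2608.04992.
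\bibitem{GP17} S. Ghosh and Y. Peres, \emph{Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues}, Duke Math. J. 166 (2017), 1789--1858.
\bibitem{HL18} K. Hamm and J. Ledford, \emph{On the structure and interpolation properties of quasi shift-invariant spaces}, arXiv:1703.01533.
\bibitem{Ingham36} A. E. Ingham, \emph{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. 41 (1936), 367--379.
\bibitem{KMM26} I. Krishtal, J. Mashreghi, and B. Miller, \emph{Sectorial finitely generated dynamical frames}, arXiv:2609.22523.
\bibitem{KW26} I. A. Krishtal and J. Wu, \emph{Totally positive interpolation and critical sampling of positive operator orbits}, arXiv:2611.20122.
\bibitem{Lyons03} R. Lyons, \emph{Determinantal probability measures}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 167--212.
\bibitem{Lyubarskii92} Yu. I. Lyubarskii, \emph{Frames in the Bargmann space of entire functions}, Adv. Soviet Math. 11 (1992), 167--180.
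\bibitem{MS77} O. A. McBryan and T. Spencer, \emph{On the decay of correlations in $SO(n)$-symmetric ferromagnets}, Comm. Math. Phys. 53 (1977), 299--302.
\bibitem{OC26} J. Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in balls and triangles}, arXiv:2609.18426.
\bibitem{Poulson20} J. Poulson, \emph{High-performance sampling of generic determinantal point processes}, Philos. Trans. Roy. Soc. A 378 (2020), 20190059.
\bibitem{PS24} K. Priyanka and A. Antony Selvan, \emph{Construction of irregular complete interpolation sets for shift-invariant spaces}, arXiv:2408.09099.
\bibitem{Schoenberg51} I. J. Schoenberg, \emph{On P\'olya frequency functions. I}, J. Analyse Math. 1 (1951), 331--374.
\bibitem{Seip92} K. Seip, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space. I}, J. Reine Angew. Math. 429 (1992), 91--106.
\bibitem{Seip95} K. Seip, \emph{On the connection between exponential bases and certain related sequences in $L^2(-\pi,\pi)$}, J. Funct. Anal. 130 (1995), 131--160.
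\bibitem{SW92} K. Seip and R. Wallst\'en, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space. II}, J. Reine Angew. Math. 429 (1992), 107--113.
\bibitem{Simon05} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{Sun11} Q. Sun, \emph{Wiener's lemma for infinite matrices II}, Constr. Approx. 34 (2011), 209--235.
\bibitem{UZ24} A. Ulanovskii and I. Zlotnikov, \emph{Stability of shifts, interpolation, and crystalline measures}, arXiv:2410.08682.
\bibitem{Wan26} Z. Wan, \emph{Sets with no Riesz bases of exponentials}, arXiv:2609.16674.
\bibitem{Wu26} J. Wu, \emph{Optimal weighted sampling of positive and normal operator orbits}, arXiv:2610.31278.
\end{thebibliography}
\end{document}
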